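# A short proof of the Shiotani–Yoshida limit theorem for highly correlated point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiotani and Yoshida proved consistency and asymptotic normality of a composite likelihood estimator for bivariate point processes with unbounded cross-correlation, including noisy Neyman–Scott processes with gamma kernels. We give a short proof of their general theorem and its Neyman–Scott applications. It uses no cumulants, no sharp estimates of singular integrals and no Abelian theorems. We also remove their assumptions on the cumulant densities of the noise and on the decay rate of the kernels.

## 1. Introduction

### 1.1 Previous work

Guan [5] and Prokešová and Jensen [10] developed the asymptotic theory of composite and Palm likelihood estimators when the logarithmic derivatives of the moment densities are bounded. This assumption fails for gamma kernels with small shape parameters. Shiotani and Yoshida [SY] replaced it by integrability conditions (their Theorems 4.1 and 4.2). They applied the result to noisy Neyman–Scott processes (Theorem 5.2), and then to gamma and exponential kernels (Theorems 6.1 and 6.2).

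I know of no other proof of these results. Later related work concerns different estimators: the location of a correlation peak [11], and a bounded pair correlation function at the origin [4]. No result of [SY] is used below.

### 1.2 The general theorem

Let $N=(N_1,N_2)$ be a stationary bivariate point process on $\mathbb R$ with intensities $\lambda_1,\lambda_2\in(0,\infty)$. Its cross-correlation function $g_*=g_{\theta^*}$ belongs to a family $(g_\theta)_{\theta\in\bar\Theta}$, with $\theta^*\in\Theta$. The symbol $\partial$ denotes differentiation in the parameter.

Fix $r>0$ and put $U=[-r,r]$. Test functions $h$ are set to zero outside $U$. Define
$$F(h;V)=\sum_{x\in N_1\cap V}\sum_{y\in N_2}h(y-x),\qquad \nu(h)=\lambda_1\lambda_2\int_U hg_* .$$
By the definition of $g_*$, we have $\mathbb EF(h;V)=|V|\nu(h)$.

For observation windows $W_n$, put
$$V_n=\{x:(x-r,x+r)\subset W_n\},\quad v_n=|V_n|,\quad \hat\lambda_i=\frac{N_i(V_n)}{v_n},\quad \nu_n(h)=\frac{F(h;V_n)}{v_n}.$$
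The estimator $\hat\theta_n$ is any measurable maximiser over $\bar\Theta$ of
$$H_n(\theta)=\nu_n(\log g_\theta)-\hat\lambda_1\hat\lambda_2\int_U g_\theta .$$
This is the objective of [SY] divided by $v_n$, with terms free of $\theta$ omitted.

Let $I_l=(l-\frac12,l+\frac12]$, and let $I_l^+$ be its $r$-neighbourhood. For random elements $Y,Z$, put
$$\alpha(Y,Z)=\sup\{|\operatorname{Cov}(1_A,1_{A'})|:A\in\sigma(Y),\ A'\in\sigma(Z)\}.$$
Let $\alpha_N(m)$ be the supremum of $\alpha(N|_{E_1},N|_{E_2})$ over $E_j=\bigcup_{l\in J_j}I_l^+$, where
$$J_1,J_2\subset\mathbb Z,\qquad \#J_1\le2,\qquad \operatorname{dist}(J_1,J_2)\ge m. \tag{1}$$
For $q=2+\delta>2$, write $\gamma=1-2/q=\delta/(2+\delta)$. The conditions of [SY] are as follows.

- **[WI]** The $W_n$ are bounded and increasing, $v_n\to\infty$, and $\#D_n/v_n\to1$, where $D_n=\{l:I_l\cap V_n\ne\emptyset\}$.
- **[WI2]** $W_n=[0,T_n]$ with $T_n\uparrow\infty$.
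- **[PA]** $\Theta$ is a bounded, open, convex subset of a Euclidean space.
- **[ID]** If $\theta\in\bar\Theta$ and $g_\theta=g_*$ a.e. on $U$, then $\theta=\theta^*$.
- **[ID2]** $\Gamma=\nu(\psi\psi^\top)$ is positive definite, where $\psi=\partial\log g_{\theta^*}$.
- **[RE]** For $k=0,1,2$:
  - (i) $\operatorname{ess\,inf}_U\inf_{\bar\Theta}g_\theta>0$;
  - (ii) $\theta\mapsto g_\theta(u)$ is in $C(\bar\Theta)\cap C^2(\Theta)$ for each $u\in U$;
  - (iii) $\sup_\Theta|\partial^kg_\theta|\in L^1(U)$;
  - (iv) $\sup_\Theta|\partial^k\log g_\theta|\in L^1(\nu)$.
- **[MI]** For some $q>2$, $\sum_m\alpha_N(m)^\gamma<\infty$, and $N_i(I_0)$ and $F(|\partial^k\log g_\theta|;I_0)$ are in $L^q$ for $i=1,2$, $k\le2$ and $\theta\in\Theta$.

The conclusion to be proved is:

> **(★)** Under [ID] and [WI], $\hat\theta_n\to\theta^*$ in probability. Under [ID], [ID2] and [WI2],
> $$\sqrt{v_n}\,(\hat\theta_n-\theta^*)\Rightarrow\mathcal N(0,\Gamma^{-1}\Sigma\Gamma^{-1})$$
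> for a nonnegative definite matrix $\Sigma$.

**Theorem 1.** *[PA], [RE] and [MI] imply (★).*

### 1.3 Noisy Neyman–Scott processes

Parents form a Poisson process of rate $\kappa$. A parent at $c$ has $M_i$ offspring of type $i$, at positions $c+d_{ij}$. The delays $d_{ij}$ have density $f_i(\cdot;\tau_i)$ on $(0,\infty)$. Let $S_i$ be the process of type $i$ offspring. We observe $N_i=S_i+B_i$, where $B_1,B_2$ are stationary noise processes. All these ingredients are independent.

The parents, marked by their offspring, form a Poisson process $\eta$ of *clusters*, with intensity measure $\mu$. Two points of the same cluster are *siblings*. Write
$$(f\star f')(u)=\int f(s)f'(s+u)\,ds,\qquad p=f_1\star f_2 .$$
Sibling pairs $(x,y)\in N_1\times N_2$ have intensity $\kappa\,\mathbb EM_1\mathbb EM_2\,p(y-x)$. By independence and the Mecke formula, the other pairs have intensity $\lambda_1\lambda_2$. Hence
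$$g_\theta=1+ap,\qquad \theta=(a,\tau_1,\tau_2),\qquad a=\frac{\kappa\,\mathbb EM_1\mathbb EM_2}{\lambda_1\lambda_2}.$$
As in [SY], we take the version with $g_\theta(0)=1$. We write $p_*$ for the true $p$, and $\pi(t)=\max_i\mathbb P(d_{i1}\ge t)$. We assume:

- **(K)** $\Theta=\mathcal A\times\mathcal T_1\times\mathcal T_2$ has bounded, open, convex factors, with $\mathcal A\subset(0,\infty)$. On $(0,1)$,
$$f_i(s;\tau_i)=\chi_i(s;\tau_i)\,s^{\beta_i(\tau_i)-1},$$
where $\chi_i,\beta_i$ lie between positive constants and have bounded first and second parameter derivatives. On $[1,\infty)$, $|\partial^kf_i|\le\tilde f$ for $k\le2$, where $\tilde f$ is a fixed bounded integrable function, extended by zero. As functions of $\tau_i$, all of $f_i,\chi_i,\beta_i$ are in $C(\bar{\mathcal T}_i)\cap C^2(\mathcal T_i)$.
- **(M)** For some $q>2$ and $i=1,2$, we have $M_i,B_i(I_0)\in L^q$ and $\sum_m\alpha_{B_i}(m)^\gamma<\infty$.

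Both follow from condition [NS] of [SY]. Their noise mixing coefficient is printed without its radius argument, which we read as $r$; it then dominates $\alpha_{B_i}$. In addition, [NS] requires third derivatives, moments of order $\lceil q\rceil$, locally bounded factorial cumulant densities for the noise, and polynomial decay of $\pi$.

**Theorem 2.** *Assume (K) and (M).*

*(a) The conclusion (★) holds.*

*(b) [PA] holds, [RE] holds if $\inf\mathcal A>0$, and [MI] holds if*
$$\textstyle\sum_m\pi(m)^\gamma<\infty. \tag{2}$$

Theorem 5.2 of [SY] states (b) under [NS] without the two provisos, but its proof uses both. It uses $\inf\mathcal A>0$ tacitly. Its tail exponent $\frac{2+\delta}{\delta(2+\epsilon)}$ appears to be a misprint for $\frac{2+\delta}{\delta}(2+\epsilon)$, which implies (2). Section 8 shows that neither proviso can simply be omitted. The statistical conclusion (a) needs neither, so it holds under [NS] as printed.

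**Theorem 3.** *Let $f_i(s)\propto s^{\beta_i-1}e^{-\ell_is}$, with the shapes $\beta_i$ either unknown or fixed at $1$. Let $\Theta$ be a product as in (K), with shapes and rates bounded away from zero. Then (K), [ID] and [ID2] hold. Under (M) and [WI2], $\hat\theta_n$ is consistent and*
$$\sqrt{T_n}\,(\hat\theta_n-\theta^*)\Rightarrow\mathcal N(0,\Gamma^{-1}\Sigma\Gamma^{-1}).$$
*The same holds with $\hat\lambda_i=N_i([0,T_n])/T_n$, as in Section 6 of [SY].*

### 1.4 What is new

Section 2 is a condensed form of the classical argument (see [7]), with the same central limit theorem as in [SY]. The main simplifications are in the three long steps of their proof.

| Step | In [SY, §§10.2–10.3] | Here |
|---|---|---|
| Bounds on $\partial^k\log g$ | Upper and lower estimates of singular integrals, in two regimes | One Hölder inequality (§3) |
| Moments of pair sums | Generating functionals, factorial cumulants and nested sums over partitions | Stationarity and a random two-colouring (§4) |
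| [ID] and [ID2] | Tail asymptotics, ten derivative formulas and an Abelian theorem | The poles of one rational function (§6) |

Sections 2–6 recover all five theorems under their intended hypotheses, with no cumulant assumption. Section 7 is an addition that removes (2) from Theorem 2(a). It is not needed for gamma or exponential kernels.

### 1.5 Standard tools

**Bolthausen's theorem [1].** Let $(X_l)$ be a stationary, centred real sequence in $L^q$, $q>2$. Let $\alpha(m)$ be the supremum of $\alpha((X_l)_{J_1},(X_l)_{J_2})$ over (1). If $\sum\alpha(m)^\gamma<\infty$, then the variance of $n^{-1/2}\sum_{l=1}^nX_l$ converges to some $\sigma^2\ge0$, and its law converges to $\mathcal N(0,\sigma^2)$.

**Mixing inequalities [2, 3].** For $2<t\le\infty$,
$$|\operatorname{Cov}(Y,Z)|\le8\,\alpha(Y,Z)^{1-2/t}\|Y\|_t\|Z\|_t. \tag{3}$$
If $(Y,Z)$ is independent of $(Y',Z')$, then
$$\alpha((Y,Y'),(Z,Z'))\le\alpha(Y,Z)+\alpha(Y',Z'). \tag{4}$$

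**Poisson processes [9].** Restrictions of $\eta$ to disjoint sets are independent, as are the classes of an independent colouring. The Mecke formula states that, for $\Phi\ge0$,
$$\mathbb E\sum_{z\in\eta}\Phi(z,\eta)=\int\mathbb E\,\Phi(z,\eta+\delta_z)\,\mu(dz).$$
Section 7 also uses the Poincaré inequality: for $\Phi(\eta)\in L^2$,
$$\operatorname{Var}\Phi(\eta)\le\int\mathbb E\big[(\Phi(\eta+\delta_z)-\Phi(\eta))^2\big]\,\mu(dz). \tag{5}$$

Constants $C$ may change from line to line.

## 2. Proof of Theorem 1

For real $h\in L^1(\nu)$ and $b_1,b_2\in\mathbb R$, put
$$X(V)=F(h;V)+b_1N_1(V)+b_2N_2(V),\qquad \bar X_n=X(V_n)-\mathbb EX(V_n).$$
Consider two properties of such a statistic.

- **(LLN)** Under [WI], $\bar X_n/v_n\to0$ in $L^1$.
- **(CLT)** Under [WI2], the variance of $\bar X_n/\sqrt{v_n}$ converges to some $\sigma^2$, and its law converges to $\mathcal N(0,\sigma^2)$.

**Lemma 1.** *If $\sum\alpha_N(m)^\gamma<\infty$, then (LLN) holds. If also $F(|h|;I_0)$ and the $N_i(I_0)$ are in $L^q$, then (CLT) holds.*

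*Proof.* The sequence $X_l=X(I_l)$ is stationary and integrable, and $X_l$ is a.s. a function of $N|_{I_l^+}$. The difference between $X(V_n)$ and $\sum_{D_n}X_l$ has $L^1$ norm at most $C(\#D_n-v_n)=o(v_n)$.

Replacing $X_l$ by $X_l1\{|X_l|\le t\}$ changes the average over $D_n$ by at most $\mathbb E|X_0|1\{|X_0|>t\}$ in $L^1$. By (3), the truncated average has variance at most $t^2(2m/\#D_n+8\alpha_N(m))$ for every $m\ge1$. Let $n$, then $m$, then $t$ tend to infinity. This gives (LLN).

Under [WI2], only the two end cells are incomplete. So $X(V_n)-\sum_{D_n}X_l$ is bounded in $L^2$, and Bolthausen's theorem gives (CLT). ∎

**Lemma 2.** *Assume [PA] and [RE], except that for $k=1,2$ the supremum in (iv) need only be taken over a closed ball $\Theta_0\subset\Theta$ centred at $\theta^*$. Assume (LLN) for every $X$, and (CLT) whenever $h$ is a linear combination of the components of $\psi$. Then (★) holds.*

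*Proof.* Suppose $h_\theta(u)$ is continuous in $\theta$ on a compact set for a.e. $u$, and $\sup_\theta|h_\theta|\in L^1(\nu)$. Put $\omega_\varepsilon=\sup_{|\theta-\theta'|\le\varepsilon}|h_\theta-h_{\theta'}|$. For a finite $\varepsilon$-net $(\theta_j)$,
$$\sup_\theta|(\nu_n-\nu)(h_\theta)|\le\max_j|(\nu_n-\nu)(h_{\theta_j})|+(\nu_n+\nu)(\omega_\varepsilon).$$
The maximum tends to zero by (LLN). The last term has mean $2\nu(\omega_\varepsilon)$, which tends to zero with $\varepsilon$ by dominated convergence. So the left side tends to zero in probability.

Apply this to $\log g_\theta$ on $\bar\Theta$ and to $\partial^2\log g_\theta$ on $\Theta_0$, and put
$$H(\theta)=\lambda_1\lambda_2\int_U(g_*\log g_\theta-g_\theta).$$
The envelopes justify continuity and differentiation under the integral. Since $\hat\lambda_i\to\lambda_i$, we obtain, in probability, $H_n\to H$ uniformly on $\bar\Theta$ and $\partial^2H_n\to\partial^2H$ uniformly near $\theta^*$. Direct differentiation gives $\partial^2H(\theta^*)=-\Gamma$.

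The function $t\mapsto g_*\log t-t$ is maximal only at $t=g_*$. By [ID], $\theta^*$ is the unique maximiser of the continuous function $H$ on the compact set $\bar\Theta$. Consistency follows.

Now assume [WI2] and [ID2]. Put $\zeta=\int_U\partial g_{\theta^*}$, so that $\nu(\psi)=\lambda_1\lambda_2\zeta$. By (CLT), $\hat\lambda_i-\lambda_i=O_P(v_n^{-1/2})$. Therefore
$$\partial H_n(\theta^*)=(\nu_n-\nu)(\psi)-\zeta\{\lambda_2(\hat\lambda_1-\lambda_1)+\lambda_1(\hat\lambda_2-\lambda_2)\}+O_P(v_n^{-1}). \tag{6}$$
By (CLT) and the Cramér–Wold device, $\sqrt{v_n}\,\partial H_n(\theta^*)\Rightarrow\mathcal N(0,\Sigma)$, where
$$\Sigma=\lim_n v_n^{-1}\operatorname{Var}\big[F(\psi;V_n)-\zeta\{\lambda_2N_1(V_n)+\lambda_1N_2(V_n)\}\big].$$
With probability tending to one, $\hat\theta_n$ is interior to $\Theta_0$, and then
$$0=\partial H_n(\theta^*)+\Big[\int_0^1\partial^2H_n\big(\theta^*+t(\hat\theta_n-\theta^*)\big)\,dt\Big](\hat\theta_n-\theta^*).$$
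The bracket tends to $-\Gamma$ in probability. Slutsky's lemma completes the proof. ∎

Lemmas 1 and 2 prove Theorem 1.

## 3. Regularity from Hölder's inequality

The score of a difference of two delays is a conditional mean of the sum of their scores, so it inherits their moments. The next proof is a uniform version of this familiar fact.

**Lemma 3.** *Under (K), [RE](i)–(iii) hold. For all $a_0\in(0,a^*]$ and $1\le t<\infty$, the functions*
$$\sup_\Theta|\log g_\theta|\qquad\text{and}\qquad\sup_{\theta\in\Theta,\ a\ge a_0}|\partial^k\log g_\theta|\quad(k=1,2)$$
*belong to $L^t(\nu)$.*

*Proof.* Let $\beta>0$ be a lower bound for $\beta_1,\beta_2$. Put
$$\phi(s)=s^{\beta-1}1_{(0,1)}(s),\qquad w(s)=(1+|\log s|)^21_{(0,1)}(s),\qquad G=\phi w+\tilde f.$$
By (K), uniformly in the parameter,
$$|\partial^kf_i|\le C(f_iw+\tilde f)\le CG\qquad(k\le2). \tag{7}$$
We have $G\in L^1\cap L^\rho$ for some $\rho>1$, so $G\star G\in L^1\cap L^\rho$ by Young's inequality. For $u\ne0$, one of $|s|,|s+u|$ is at least $|u|/2$, so
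$$(G\star G)(u)\le2\|G\|_1\sup_{|s|\ge|u|/2}G(s)<\infty .$$
By dominated convergence, $p(u)$ has the required smoothness, may be differentiated under the integral, and satisfies $|\partial^kp|\le C\,G\star G$. Since $g_\theta\ge1$, this proves [RE](i)–(iii).

It also shows that $g_*\in L^\rho(U)$. By Hölder's inequality, it now suffices to show that the three suprema lie in $L^t(U)$ for every finite $t$. For the first, use $0\le\log g_\theta\le\log(1+C\,G\star G)$.

For the others, insert the first bound of (7) into the derivatives of $f_1\star f_2$. Each term containing $\tilde f$ pairs a bounded function with an integrable one, and so is bounded. Hence
$$|\partial^kg_\theta|\le C\{1+(f_1w)\star(f_2w)\}.$$
Apply Hölder's inequality for the measure $f_1(s)f_2(s+u)\,ds$, whose mass is $p(u)$. For $a\ge a_0$ we have $p^{1-1/t}\le1+p\le Cg_\theta$, so
$$(f_1w)\star(f_2w)\le p^{1-1/t}\{(f_1w^t)\star(f_2w^t)\}^{1/t}\le Cg_\theta\,\{(\phi w^t)\star(\phi w^t)\}^{1/t}.$$
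The function in the last braces is free of $\theta$, and is integrable because $\phi w^t$ is. Thus $\sup_{a\ge a_0}|\partial^kg_\theta|/g_\theta\in L^t(U)$ for every finite $t$. Finally,
$$\partial\log g=\partial g/g,\qquad\partial^2\log g=\partial^2g/g-(\partial g/g)(\partial g/g)^\top .\qquad∎$$

## 4. Moments from a random colouring

**Lemma 4.** *If $M_i,B_i(I_0)\in L^q$ for $i=1,2$, then $N_i(I_0)\in L^q$, and $F(|h|;I_0)\in L^q$ for every $h\in L^q(\nu)$.*

*Proof.* Take $h\ge0$. Since $g_*=1+a^*p_*$ with $a^*>0$, both $\int h^t$ and $\int h^tp_*$ are finite for $1\le t\le q$.

*Step 1: counts and sibling pairs.* Let $Z=\sum_{z\in\eta}\xi(z)$, where $\xi\ge0$ and $\int\xi^td\mu<\infty$ for $1\le t\le q$. Then $\mathbb EZ<\infty$. For $1<t\le q$, the Mecke formula gives
$$\mathbb EZ^t=\int\xi(z)\,\mathbb E(Z+\xi(z))^{t-1}\mu(dz)\le2^{t-1}\Big(\mathbb EZ^{t-1}\int\xi\,d\mu+\int\xi^td\mu\Big).$$
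Induction on $\lceil t\rceil$ shows that $Z\in L^q$. Apply this to
$$\xi=\sum_{j\le M_i}1_{I_0}(c+d_{ij})\qquad\text{and}\qquad\xi=\sum_{j\le M_1}\sum_{k\le M_2}1_{I_0}(c+d_{1j})\,h(d_{2k}-d_{1j}).$$
Since $(\sum_{j\le n}x_j)^t\le n^{t-1}\sum x_j^t$, the integrals $\int\xi^td\mu$ are at most $\kappa\,\mathbb EM_i^t$ and $\kappa\,\mathbb EM_1^t\,\mathbb EM_2^t\int h^tp_*$, respectively. So $N_i(I_0)$ and the sibling part of $F(h;I_0)$ are in $L^q$.

*Step 2: independent processes.* Let $Q$ be any stationary point process with $Q(I_0)\in L^q$, and put $Q(h)=\sum_{y\in Q}h(y)$. Then
$$Q(h)^q\le Q(U)^{q-1}\sum_{y\in Q}h(y)^q\le\sum_{y\in Q}h(y)^q\,Q([y-2r,y+2r])^{q-1}.$$
The measure
$$A\mapsto\mathbb E\sum_{y\in Q\cap A}Q([y-2r,y+2r])^{q-1}$$
is translation invariant and gives $[0,1]$ mass at most $\mathbb E\,Q([-2r,1+2r])^q<\infty$. It is therefore a finite multiple of Lebesgue measure. Consequently
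$$\mathbb E\,Q(h)^q\le C\int h^q<\infty. \tag{8}$$
If a point process $P$ is independent of $Q$, condition on $P$ and use Minkowski's inequality and the stationarity of $Q$. This gives
$$\Big\|\sum_{x\in P\cap I_0}\sum_{y\in Q}h(y-x)\Big\|_q\le\|P(I_0)\|_q\,\|Q(h)\|_q. \tag{9}$$

*Step 3: non-sibling pairs.* We use the decoupling trick for quadratic forms [12, §6.1]. Colour each cluster red or blue by an independent fair coin. Let $P$ consist of $B_1$ and the red points of $S_1$. Let $Q$ consist of $B_2$ and the blue points of $S_2$. These processes are independent, stationary and dominated by $N_1,N_2$, so (9) is finite.

Given $(\eta,B_1,B_2)$, each non-sibling pair lies in $P\times Q$ with probability at least $1/4$. The non-sibling part of $F(h;I_0)$ is thus at most four times the conditional expectation of the double sum in (9). By Jensen's inequality it is in $L^q$. ∎

## 5. Mixing

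The following is a variant of the coupling in [10, Lemma 1] and [SY]. We split the clusters according to whether they meet a set, rather than by the position of the parent.

**Lemma 5.** *Under (M), $\alpha_N(m)\le\alpha_{B_1}(m)+\alpha_{B_2}(m)+C\pi(m-1-2r)$.*

*Proof.* By (4), it suffices to treat $S=(S_1,S_2)$. The sets in the definition of $\alpha_S(m)$ satisfy $|E_1|\le2+4r$ and $\operatorname{dist}(E_1,E_2)\ge t:=m-1-2r$.

Let $S'$ be formed by the clusters with no offspring in $E_1$. It is independent of $S|_{E_1}$, so
$$\alpha(S|_{E_1},S|_{E_2})\le\mathbb P(S|_{E_2}\ne S'|_{E_2})\le\mu\{\text{clusters with offspring in both }E_1\text{ and }E_2\}.$$
Delays are positive, so such a cluster has a delay of at least $t$. Put $M=M_1+M_2$. Given the delays, the parent positions that put an offspring in $E_1$ have measure at most $M|E_1|$. The right side is therefore at most
$$\kappa|E_1|\,\mathbb E\big[M\,1\{\max d_{ij}\ge t\}\big]\le\kappa(2+4r)\,\mathbb E[M^2]\,\pi(t).\qquad∎$$

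**Proof of Theorem 2(b), and of 2(a) under (2).** [PA] is immediate. Lemma 3 gives [RE] when $\inf\mathcal A>0$. Lemmas 3 and 4 give the moment conditions of [MI], and under (2) Lemma 5 gives its mixing condition. This proves (b).

For any $\mathcal A$, Lemma 3 with $a_0=a^*/2$ supplies the envelopes required by Lemma 2. So under (2), Lemmas 1 and 2 give (★). ∎

## 6. Proof of Theorem 3

Shapes and rates lie in a compact subset of $(0,\infty)$. Hence (K) holds with $\chi_i\propto e^{-\ell_is}$ and $\tilde f=Ce^{-\varepsilon s}$ for some $\varepsilon>0$, and (2) holds. It remains to check [ID] and [ID2].

For $u>0$, the function $p$ and its first parameter derivatives have the form $\int_0^\infty k_1(s)k_2(s+u)\,ds$. Here $k_1$ is integrable, and $k_2(z)$ is $z^{\beta_2-1}e^{-\ell_2z}$ times a linear combination of $1$, $z$ and $\log z$. The function $u\mapsto k_2(s+u)$ is holomorphic on $\operatorname{Re}u>0$ and locally bounded there, uniformly in $s\ge0$. So the integral is holomorphic. Exchanging the indices handles $u<0$. Thus $g_\theta$ and $\partial g_\theta$ are real analytic on each open half-line, and a linear relation among them that holds a.e. on $U$ holds on $\mathbb R\setminus\{0\}$.

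We may therefore take Fourier transforms. Since $p$ is the density of a difference of independent gamma variables (the bilateral gamma law of [8]), for imaginary $z$ we have
$$\Phi_\theta(z):=\int_{\mathbb R}e^{zu}(g_\theta(u)-1)\,du=a\,(1+z/\ell_1)^{-\beta_1}(1-z/\ell_2)^{-\beta_2}.$$
Hence $\Phi_\theta(0)=a$ and, for $a>0$,
$$-\frac{\Phi_\theta'(z)}{\Phi_\theta(z)}=\frac{\beta_1}{z+\ell_1}+\frac{\beta_2}{z-\ell_2}. \tag{10}$$

*[ID].* If $g_\theta=g_*$ a.e. on $U$, then $\Phi_\theta=\Phi_{\theta^*}$, so $a=a^*>0$. The negative and positive poles of the rational function (10) determine $\ell_1$ and $\ell_2$. Their residues determine $\beta_1$ and $\beta_2$.

*[ID2].* Suppose $\dot\theta^\top\Gamma\dot\theta=0$, and let a dot denote the derivative at $\theta^*$ in the direction $\dot\theta$. Then $\dot g=0$ a.e. on $U$, hence on $\mathbb R\setminus\{0\}$. The bound $|\partial g_\theta|\le C\,G\star G\in L^1(\mathbb R)$ permits differentiation under the integral, so $\dot\Phi\equiv0$. Taking $z=0$ gives $\dot a=0$. Differentiating (10) gives
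$$\frac{\dot\beta_1}{z+\ell_1}-\frac{\beta_1\dot\ell_1}{(z+\ell_1)^2}+\frac{\dot\beta_2}{z-\ell_2}+\frac{\beta_2\dot\ell_2}{(z-\ell_2)^2}\equiv0 .$$
Partial fractions are unique, so $\dot\theta=0$. Exponential kernels are the case $\beta_i=1$, $\dot\beta_i=0$.

The limit theorem now follows from Section 5, since $v_n=T_n-2r$. Replacing $\hat\lambda_i$ by $N_i([0,T_n])/T_n$ changes it by $O(1/T_n)$ in $L^1$. This leaves the uniform limits in Lemma 2 unchanged and is absorbed in the remainder of (6). ∎

## 7. Removing the tail condition

We now prove Theorem 2(a) without (2). By Lemmas 2 and 3, it suffices to prove (LLN) for $h\in L^1(\nu)$ and (CLT) for $h\in L^q(\nu)$. We truncate the clusters, a classical device for Poisson cluster processes (see [6]).

Delete all offspring whose delay exceeds $L$, and let $X^L$ be the statistic $X$ computed from what remains. In the proof of Lemma 5, no truncated cluster meets both sets once $t>L$. The truncated process is dominated by $N$, so Lemma 4 supplies its moments. Hence Lemma 1 applies to $X^L$.

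The remainder $R=X-X^L$ is a stationary signed random measure. By dominated convergence, its mean total variation on $I_0$ tends to zero as $L\to\infty$. This proves (LLN) for $X$.

For (CLT), we show that for all bounded intervals $V$ with $|V|\ge1$,
$$\operatorname{Var}R(V)\le\varepsilon_L^2|V|,\qquad\text{where }\varepsilon_L\to0. \tag{11}$$
Decompose the variance by conditioning on $B=(B_1,B_2)$.

*Conditional mean.* Let $e_i$ be the intensity of deleted type $i$ points, so $e_i\to0$ as $L\to\infty$. Then
$$\mathbb E[R(V)\mid B]=\text{const}+e_2\,B_1(V)\int h+e_1\sum_{y\in B_2}\int_Vh(y-x)\,dx .$$
Split $V$ into the pieces $V\cap I_l$. Apart from its factor $e_1$ or $e_2$, each resulting term is a function of some $B_i|_{I_l^+}$ bounded by $\|h\|_1B_i(I_l^+)$. By (3) and (M), the variance of the conditional mean is at most $C(e_1^2+e_2^2)|V|$.

*Conditional variance.* Insert an independent cluster with parent at $0$. This changes $R$ by a signed measure $\Delta_L$, whose total variation $\|\Delta_L\|$ is at most
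$$Y=\sum_i|b_i|M_i+\sum_{j}\sum_{y\in N_2}|h(y-d_{1j})|+\sum_{k}\sum_{x\in N_1}|h(d_{2k}-x)|+\sum_{j,k}|h(d_{2k}-d_{1j})| .$$
Given the new cluster, the two middle terms have $L^2$ norm at most $C(M_1+M_2)$, by (8) and stationarity. The last term has second moment at most $\mathbb EM_1^2\,\mathbb EM_2^2\int h^2p_*$. So $Y\in L^2$.

Only finitely many points lie within distance $r$ of the new offspring, and for large $L$ none of them is deleted. Thus a.s. $\Delta_L=0$ for large $L$, and $\mathbb E\|\Delta_L\|^2\to0$ by dominated convergence.

By stationarity, inserting the cluster at $c$ changes $R(V)$ by a variable distributed as $\Delta_L(V-c)$. Apply (5) given $B$:
$$\mathbb E\operatorname{Var}(R(V)\mid B)\le\kappa\,\mathbb E\int\Delta_L(V-c)^2dc\le\kappa|V|\,\mathbb E\|\Delta_L\|^2 .$$
The last step uses $|\Delta_L(V-c)|\le\|\Delta_L\|$ and $\int|\Delta_L|(V-c)\,dc=|V|\,\|\Delta_L\|$. This proves (11).

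By (11), $\bar X_n/\sqrt{v_n}$ is within $\varepsilon_L$ in $L^2$ of $\bar X_n^L/\sqrt{v_n}$, which satisfies (CLT) with some variance $\sigma_L^2$. So the standard deviations of $\bar X_n/\sqrt{v_n}$ and the numbers $\sigma_L$ converge to a common limit. The two characteristic functions at $t$ differ by at most $|t|\varepsilon_L$. Letting $n$ and then $L$ tend to infinity gives (CLT) for $X$. ∎

## 8. The provisos in Theorem 2(b)

Both examples have no noise and $M_1=M_2=1$, and both satisfy [NS] as printed in [SY].

*[RE] can fail when $\inf\mathcal A=0$.* Take gamma kernels with true shapes $1/4$. For small $u>0$,
$$p_*(u)\ge\int_0^uf_1(s)f_2(s+u)\,ds\ge u^{-1/2}/C .$$
Letting $a\downarrow0$ gives $\sup_\Theta|\partial_a\log g_\theta|\ge p_*$. But $\int_Up_*g_*=\infty$, so [RE](iv) fails.

*[MI] can fail under the printed tail exponent.* Take parameter-free kernels $f_1=1_{(0,1)}$ and $f_2(s)=\frac15(1+s)^{-6/5}$. The printed bound $\pi(t)=O(t^{-(2+\delta)/(\delta(2+\epsilon))})$ holds with $\delta=2$ and $\epsilon=8$. Each $N_i$ is Poisson, and
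$$\operatorname{Cov}\big(N_1(I_0),N_2((m,2m])\big)=\kappa\int_{I_0}\int_m^{2m}p(y-x)\,dy\,dx\asymp m^{-1/5}.$$
Under [MI], $\alpha_N$ would be nonincreasing and summable, hence $O(1/m)$. Applying (3) with $t=8$ to the centred counts would bound this covariance by $Cm^{-3/4}m^{1/2}=Cm^{-1/4}$, a contradiction.
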